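# De-biasing the Lasso without Gaussian design

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Gaussian design and Gaussian noise, Bellec and Zhang proved that the degrees-of-freedom adjusted de-biased Lasso is asymptotically normal for every contrast when $s\log(p/s)=o(n)$. We extend their theorem to sub-Gaussian rows with arbitrarily dependent coordinates, to non-Gaussian noise, and to the range $s\log(p/s)\le cn$ with $p/s\to\infty$. One new error term appears, governed by a thin-shell parameter of the design. It is negligible for designs with independent components or a Poincaré inequality. In general it is sharp: for some Gaussian mixtures, every scalar adjustment fails once $s^3\log(p/s)\gg n^2$. Adjusting each residual by its own leverage removes this term for all sub-Gaussian designs.

## 1. Known results

Let $y=X\beta+\varepsilon$, where $X\in\mathbb R^{n\times p}$ has i.i.d. rows $x_i$ with known covariance $\Sigma$, the noise has variance $\sigma^2$, and $\|\beta\|_0\le s$. The target is $\theta=a^\top\beta$, normalized by $a^\top\Sigma^{-1}a=1$. Put $z=X\Sigma^{-1}a$ and
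$$\hat\beta\in\arg\min_b\ \tfrac1{2n}\|y-Xb\|^2+\lambda\|b\|_1,\qquad r=y-X\hat\beta,\qquad \hat s=\|\hat\beta\|_0 .$$

Bellec and Zhang [1] study $\hat\theta_\nu=a^\top\hat\beta+z^\top r/\{\|z\|^2(1-\nu/n)\}$. Their main result (Theorem 3.1) assumes Gaussian rows, Gaussian noise and $\lambda\sqrt s/\sigma\to0$, with $\lambda$ at least of order $\sigma\sqrt{\log(p/s)/n}$. For $\Sigma$ with spectrum bounded above and below, it states that
$$\sqrt n\Big(1-\frac\nu n\Big)(\hat\theta_\nu-\theta)=\frac{\sqrt n\,z^\top\varepsilon}{\|z\|^2}+\frac{\hat s-\nu}{\sqrt n}\,a^\top(\hat\beta-\beta)+O_P(\lambda\sqrt s).\tag{1}$$
So $\nu=\hat s$ gives asymptotic normality when $s\log(p/s)=o(n)$. This improved on Javanmard and Montanari [2]. The other relevant results are as follows.

- **Gaussian designs with $p=O(n)$.** Normality holds for most directions, even when $s\asymp n$ [3, 4].
- **Independent non-Gaussian entries with $p\asymp n$.** Han and Shen [5] prove universality on average over coordinates. Liu [6] proves update formulas for correlated sub-Gaussian designs and lists the Gaussian limit as open.
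- **General sub-Gaussian designs.** The known condition is $s\log p=o(\sqrt n)$ [7, 8], unless one adds assumptions on the signal strength [9]. Voltarelli and Oliveira [10, §4] reported in August 2026 that they knew of no weakening for such designs.

Sample splitting and cross-fitting avoid the $\sqrt n$ barrier by changing the estimator [2, 11]. Here, as in [1], the Lasso is fitted once to all the data.

## 2. New results

Fix $K\ge1$ and $\eta>0$. Define $\gamma\in(0,1/2)$ by $(1-2\gamma)^3(1+\eta)^2=1$, and let $M=\lceil(46K/\gamma)^2\rceil$. Constants $c,C$ depend only on $K,\eta$. Everything else may vary with $n$. Write $\|v\|_\Sigma^2=v^\top\Sigma v$ and
$$L=n\lambda^2/\sigma^2,\qquad \delta=\lambda\sqrt s/\sigma=\sqrt{sL/n},\qquad \rho=\sqrt{s/n}.$$

- **(A1)** $Ex_i=0$, $\Sigma$ is invertible, $\Sigma_{jj}\le1$, and $Ee^{v^\top x_i}\le e^{K\|v\|_\Sigma^2/2}$ for all $v$.
- **(A2)** $K^{-1}\le\|v\|_\Sigma^2\le K$ for all $Ms$-sparse unit vectors $v$.
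- **(A3)** $1\le s\le p$, $L\ge2(1+\eta)^2\log(p/s)$, and $L\to\infty$.
- **(A4)** The $\varepsilon_i$ are i.i.d., independent of $X$ and centered, with $E\varepsilon_i^4\le K\sigma^4$.
- **(A5)** The noise has an absolutely continuous density $f$ with $\sigma^2\int f'^2/f\le K$.

Gaussian, Laplace and Student $t_5$ noise are allowed. So is the tuning $\lambda=1.01\sigma\sqrt{2\log(8p/s)/n}$ of [1], with $p/s\to\infty$.

Define the thin-shell parameter
$$\Theta=\sup_P\big\|\,\|P\Sigma^{-1/2}x_1\|^2-\operatorname{rank}P\,\big\|_{L^4},$$
where $P$ ranges over orthogonal projections of rank at most $s$. By (A1), always $\Theta\le Cs$. Moreover $\Theta=O(\sqrt s)$ in two broad cases:

- $x_1$ is a linear image of a vector with independent, standardized, uniformly sub-Gaussian entries. This follows from the Hanson–Wright inequality [12].
- $\Sigma^{-1/2}x_1$ has bounded Poincaré constant. This follows from the standard consequence $\|F-EF\|_{L^4}\lesssim\|\nabla F\|_{L^4}$.

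Let $H$ be the orthogonal projection onto the span of the columns selected by $\hat\beta$. Put $\check r_i=r_i/(1-H_{ii})$ and
$$\hat\theta_{\rm df}=a^\top\hat\beta+\frac{z^\top r}{n-\hat s},\qquad 
\hat\theta_{\rm lev}=a^\top\hat\beta+\frac1n\sum_i z_i\check r_i .$$
The first is the usual degrees-of-freedom adjusted estimator. The second replaces the average leverage $\hat s/n$ by the individual leverages.

**Theorem 1.** There is $c_0=c_0(K,\eta)\in(0,1]$ such that the following holds under (A1)–(A5) and $\delta\le c_0$. There is a deterministic vector $\mu$ with
$$\|\mu\|_\Sigma\le C\sigma\delta,\qquad\|\hat\beta-\beta-\mu\|_\Sigma=O_P(\sigma\rho).$$
For any $a$, define the centered i.i.d. variables $\phi_i=z_i\varepsilon_i+(a-z_ix_i)^\top\mu$. Then:

**(a)** $\ \sqrt n(\hat\theta_{\rm df}-\theta)=n^{-1/2}\sum_i\phi_i+\sigma\,O_P\big(\rho+\delta\Theta/\sqrt n\big)$.

**(b)** $\ \sqrt n(\hat\theta_{\rm lev}-\theta)=n^{-1/2}\sum_i\phi_i+\sigma\,O_P(\rho)$.

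**(c)** Let $\varsigma^2=\operatorname{Var}\phi_1=\sigma^2+\operatorname{Var}(z_1x_1^\top\mu)$, and let $\hat\varsigma^2$ be the empirical variance of the $z_i\check r_i$. Then $\hat\varsigma/\varsigma\to1$ in probability, and
$$\sqrt n(\hat\theta_{\rm lev}-\theta)/\hat\varsigma\Rightarrow N(0,1).$$
The same limit holds for $\hat\theta_{\rm df}$ if $\delta\Theta=o(\sqrt n)$, and in particular if $\Theta=O(\sqrt s)$.

Here $\rho=\delta/\sqrt L\to0$. If $\delta\to0$, then $\varsigma/\sigma\to1$, which gives the efficient variance for Gaussian noise.

Theorem 1 goes beyond [1] even for Gaussian designs. It allows $\delta\asymp1$, where the Lasso need not be consistent, and its remainder $\sqrt{s/n}$ has no logarithm. In that case $\varsigma^2=\sigma^2+\|\mu\|_\Sigma^2+(a^\top\mu)^2$.

**Corollary 2.** Under the same assumptions, (1) holds for every random $\nu\in[0,n)$, with remainder $O_P\big(\lambda\sqrt s\,(1+\Theta/\sqrt n)\big)$. In particular, (1) holds unchanged whenever $\Theta=O(\sqrt n)$.

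The term $\delta\Theta/\sqrt n$ cannot be improved, and no other choice of $\nu$ removes it.

**Theorem 3.** Let $(n,p,s,\lambda)$ satisfy (A3) and $\delta\le c_0(3,\eta)$. Let $\alpha=\alpha_n\in(0,1/4]$ satisfy $\alpha s\delta/\sqrt n\to\infty$. There is a model satisfying (A1)–(A5), with Gaussian noise, $\Sigma=I$ and $\Theta\asymp\alpha s$, with the following property. For $a=(e_1-e_2)/\sqrt2$, with probability tending to one,
$$\inf_{t\in\mathbb R}\sqrt n\,\big|a^\top\hat\beta+t\,z^\top r-\theta\big|\ge c\,\sigma\delta\Theta/\sqrt n,\qquad\text{where }\delta\Theta/\sqrt n\to\infty .$$

Thus $\hat\theta_{\rm df}$ is valid for all designs satisfying (A1)–(A2) when $s^3L=o(n^2)$. Taking $\alpha=1/4$, it fails for some of them when $s^3L\gg n^2$.

**Unknown $\Sigma$.** Since $\|X^\top r\|_\infty\le n\lambda$, replacing $\Sigma^{-1}a$ by any estimate $\hat u$ changes $\sqrt n\,\hat\theta_{\rm df}$ by $O_P(\sigma\sqrt L\,\|\hat u-\Sigma^{-1}a\|_1)$. So (a) holds for the plug-in estimator with this extra remainder.

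**Ideas used.** Deleting one observation at a time follows El Karoui [13]. The residual $\check r_i$ is the approximate leave-one-out residual of [14]. Controlling support changes by counting coordinates near the selection boundary appears in [15, 16], and [17] compares leverages with degrees of freedom; these works concern Gaussian designs with $p\asymp n$. Stability replaces sample splitting in [18]. The main new tools are Lemmas 6 and 7. They use no Gaussianity and lose no logarithmic factor.

## 3. The Lasso on one sample

Rescale so that $\sigma=1$, and put $\tau=n\lambda$ and $m=Ms$. For large $n$,
$$1\le L\le n,\qquad\tau^2=nL,\qquad p\le se^L,\qquad s\lambda=\delta\rho\sqrt n .$$

A *sample* is the data with at most two observations deleted. In Sections 3 and 4, $X,y,\varepsilon$ refer to a sample, while $n$ and $\tau$ stay fixed. Let $b$ minimize $\frac12\|y-Xb\|^2+\tau\|b\|_1$, and set
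$$S=\operatorname{supp}b,\quad h=b-\beta,\quad G=X^\top X,\quad W=X^\top\varepsilon,\quad g=W-Gh.$$
The KKT conditions are $|g_j|\le\tau$ and $g_jb_j=\tau|b_j|$. Any two pairs satisfying them obey
$$(b_j'-b_j)(g_j'-g_j)\ge0\quad\text{for every }j.\tag2$$

Let $\|v\|_{(m)}=\max_{|A|\le m}\|v_A\|$. Let $\mathcal E$ be the event that $n/(2K)\le v^\top Gv\le2Kn$ for all $m$-sparse unit vectors $v$. There are at most $e^{2mL}$ supports of size $\min(m,p)$. The standard net bounds for sub-Gaussian vectors and sample covariances [12, Ch. 4] and a union bound give, for $c_0$ small,
$$P(\mathcal E^c)\le Ce^{-cn},\qquad E\Big\|\sum_i t_ix_i\Big\|_{(m)}^4\le C(sL)^2\|t\|^4\quad(t\text{ deterministic}).\tag3$$

Define
$$W^+_j=\big(|W_j|-(1-2\gamma)\tau\big)_+,\qquad Z=\frac{\|W^+\|_{(m)}}{\tau\sqrt s},\qquad \chi=1_{\mathcal E}\min\{1,(2-Z)_+\}.$$
Call the sample *regular* if $\mathcal E$ holds and $Z<3$. Any quantity multiplied by $\chi$ is set to zero when $\chi=0$. Changing $W$ by a vector $v$ changes $Z$ by at most $\|v\|_{(m)}/(\tau\sqrt s)$.

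**Lemma 4.** $P(Z>1/2)\le C/L$.

*Proof.* By (A1) and Taylor expansion, $\log Ee^{ux_{ij}}\le\Lambda(u):=u^2/2+C\min(u^2,|u|^3)$. Take $t=(1-2\gamma)\lambda\le c_0$. The sum $\sum_i\Lambda(t\varepsilon_i)$ has mean at most $nt^2(1/2+Ct)$ and variance at most $Cnt^4$. For $c_0$ small, it is therefore at most $nt^2(1/2+\gamma)$ with probability at least $1-C/n$. For such $\varepsilon$,
$$E\big[e^{t(|W_j|-nt)}\mid\varepsilon\big]\le2e^{-(1-2\gamma)^3L/2}\le2s/p .$$
Since $u_+^2\le e^u$, we get $E[Z^2\mid\varepsilon]\le2/(t\tau)^2\le C/L^2$. Apply Markov's inequality. ∎

The next lemma is a variant of standard sparsity bounds for the Lasso; compare [1, Appendix A].

**Lemma 5.** On a regular sample, $b$ is unique, $\|h\|\le40K\delta$, and $S^+=\{j:|g_j|\ge(1-\gamma)\tau\}$ has at most $m/4$ elements.

*Proof.* Split $h$ into blocks $h_{[k]}$ of $m$ coordinates, in decreasing order of magnitude. Then $\sum_{k\ge2}\|h_{[k]}\|\le\|h\|_1/\sqrt m$. Since $3/\sqrt M\le\gamma$, this gives
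$$h^\top W\le(1-\gamma)\tau\|h\|_1+3\tau\sqrt s\|h\|.$$
Also $h^\top g\ge\tau(\|b\|_1-\|\beta\|_1)\ge\tau\|h\|_1-2\tau\sqrt s\|h\|$. Subtracting,
$$\|Xh\|^2+\gamma\tau\|h\|_1\le5\tau\sqrt s\|h\| .$$
In particular $\|h\|_1/\sqrt m\le5\|h\|/(46K)$. Applying $\mathcal E$ to each block gives
$$\|Xh\|\ge\sqrt{n/(2K)}\,\big(\|h\|-(1+2K)\|h\|_1/\sqrt m\big)\ge\sqrt{n/(8K)}\,\|h\|.$$
Hence $\|h\|\le40K\delta$ and $\|Xh\|^2\le200K\tau^2s/n$.

For any $B\subset S^+$ with $|B|\le m$,
$$\gamma\tau\sqrt{|B|}\le\|W^+_B\|+\|(Gh)_B\|\le(3+20K)\tau\sqrt s .$$
So $|B|\le m/4$, and therefore $|S^+|\le m/4$. Two minimizers have the same fitted values and an $m$-sparse difference, so they coincide. ∎

On a regular sample define
$$T=nb+g,\qquad d_j=\big||T_j|-\tau\big| .$$
Thus $d_j=n|b_j|$ on $S$, and $d_j=\tau-|g_j|$ off $S$. The sign of $b_j$ is determined by the position of $T_j$ relative to $\pm\tau$. The next lemma says that few coordinates are close to changing sign. It is the only place where (A5) is used.

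**Lemma 6.** For $0<t\le\gamma\tau$, we have $E[\chi\,\#\{j:d_j<t\}]\le Cs\lambda t$.

*Proof.* Fix $X\in\mathcal E$ and view $T$ as a function of $\varepsilon$ on the open set $U=\{Z<3\}$. For $\varepsilon,\varepsilon'\in U$ put $u=b'-b$ and $w=g'-g$. Then $Gu+w=X^\top(\varepsilon'-\varepsilon)$. By (2), $\|Xu\|\le\|\varepsilon'-\varepsilon\|$. Since $u$ is $m$-sparse, $T$ is Lipschitz on $U$.

Now take $\varepsilon'=\varepsilon+vX_j$, where $v>0$ and $X_j$ is the $j$th column. Then $w=G(ve_j-u)$, and (2) gives
$$\frac n{2K}(v-u_j)^2\le(ve_j-u)^\top w\le vw_j .$$
So $w_j\ge0$. Either $u_j\ge v/2$, or $w_j\ge nv/(8K)$; in the second case $u_j\ge0$ by (2). In both cases
$$T_j'-T_j\ge nv/(8K).\tag4$$

Let $\varphi$ be the odd continuous function that is $0$ on $[0,\tau-t]$, is $1$ on $[\tau+t,\infty)$, and is linear in between. Apply it coordinatewise. The vector $\varphi(T)$ is supported on $S^+$. The field $F(\varepsilon)=\chi X\varphi(T)$, extended by zero outside $U$, is bounded and Lipschitz. Almost everywhere,
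$$\operatorname{div}F=\chi\sum_j\partial_{X_j}\varphi(T_j)+\langle\nabla\chi,X\varphi(T)\rangle .$$
By (4), the first term is at least $\frac n{16Kt}\chi\,\#\{j:d_j<t\}$. The second is at most, in absolute value,
$$\|G\varphi(T)\|_{(m)}/(\tau\sqrt s)\le Cn/\tau\le C\tau.$$

Put $\psi_i=-(f'/f)(\varepsilon_i)$. Integrate by parts in $\varepsilon$, average over $X$, and apply (3) conditionally on $\varepsilon$:
$$E\operatorname{div}F=E[F^\top\psi]\le\sqrt m\,E\|X^\top\psi\|_{(m)}\le Cs\sqrt{nL}=Cs\tau .$$
Combining these bounds proves the lemma. ∎

## 4. Adding one observation

Take a regular sample and add an observation $(x,y_0)$, with $y_0=x^\top\beta+\varepsilon_0$. Primes refer to the enlarged sample. In this section $r$ is a scalar:
$$\tilde r=y_0-x^\top b,\qquad r=y_0-x^\top b',\qquad u=b'-b,\qquad w=g'-g.$$
Let $Q$ be $(G_{SS})^{-1}$, padded with zeros to size $p\times p$. Define
$$v=Qx,\qquad\omega=x-Gv,\qquad\zeta=nv+\omega,\qquad Y_j=1+|\zeta_j|,$$
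$$V=\sum_jY_j^2\,1\{d_j\le2|\tilde r|Y_j\}.$$
The vector $v$ vanishes off $S$, and $\omega$ vanishes on $S$. If no sign changed, we would have $u=rv$ and $T'-T=r\zeta$. The quantity $V$ controls the deviations from this linear update. Write $\kappa(q)=q/(1+q)$, which is $1$-Lipschitz on $[0,\infty)$.

**Lemma 7.** If both samples are regular, then $|r|\le|\tilde r|$, and:

1. $\|u\|\le C|r|\,\|x\|_{(m)}/n$ and $\|u-rv\|\le C|r|\sqrt V/n$.
2. $|S\triangle S'|\le CV$.
3. The leverage $H_0$ of the added observation in the enlarged fit satisfies
$$|H_0-\kappa(x^\top Qx)|\le CV/n,\qquad\Big|\tilde r-\frac r{1-H_0}\Big|\le C|\tilde r|\min(1,V/n).$$

*Proof.* We have $Gu+w=rx$ and $\tilde r=r+x^\top u$. By (2),
$$\frac n{2K}\|u\|^2\le u^\top Gu\le r\,x^\top u .$$
This gives $|r|\le|\tilde r|$ and the first bound in part 1. If $r=0$, then $u=0$ and $\tilde r=0$, and all claims follow from the formula for $H_0$ below. So assume $r\ne0$.

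*Part 1.* Put $\Delta=u-rv$, so that $G\Delta=r\omega-w$. The KKT conditions give:

- for $j\notin S$: $\Delta_j=u_j$ and $u_jw_j\ge d_j|u_j|$;
- for $j\in S$: $(G\Delta)_j=-w_j$ and $u_jw_j\ge-b_jw_j=d_j|w_j|/n$.

Therefore
$$\Delta^\top G\Delta\le\sum_{j\notin S}|\Delta_j|\,(|r\zeta_j|-d_j)_++\sum_{j\in S}\frac{|(G\Delta)_j|}n\,(|r\zeta_j|-d_j)_+\le C\|\Delta\|\,|r|\sqrt V .$$
Here we used that $\Delta$ is supported on $S\cup S'$, a set of size at most $m/2$. The left side is at least $n\|\Delta\|^2/(2K)$, which proves part 1.

*Part 2.* Let $D=\{j:\operatorname{sgn}b_j\ne\operatorname{sgn}b_j'\}\subset S\cup S'$. For $j\in D$ we have $|T_j'-T_j|\ge d_j$, and
$$T'-T=r\zeta+(n\Delta-G\Delta).$$
If $j\in D$ is not counted in $V$, it follows that $|(n\Delta-G\Delta)_j|\ge|r|Y_j$. Since $\|(n\Delta-G\Delta)_D\|\le C|r|\sqrt V$, we obtain
$$\sum_{j\in D}Y_j^2\le CV.\tag5$$
This proves part 2.

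*Part 3.* Write $x^\top\Delta=v^\top G\Delta+\omega^\top\Delta$. Only indices in $D$ contribute to either product, because $w_j=0$ on $S\setminus D$ and $u_j=0$ off $S\cup D$. By (5) and part 1,
$$|x^\top\Delta|\le C\|\zeta_D\|\|\Delta\|\le C|r|V/n.\tag6$$

Put $q=x^\top Qx$ and $\hat q=x_{S'}^\top(G_{S'S'})^{-1}x_{S'}$. Then $\hat q$ is the maximum, over $\xi$ supported on $S'$, of
$$2x^\top\xi-\xi^\top G\xi=q+2\omega^\top(\xi-v)-(\xi-v)^\top G(\xi-v).$$
Since $\omega^\top(\xi-v)\le\|\zeta_D\|\|\xi-v\|$, we get $\hat q\le q+2K\|\zeta_D\|^2/n$. Taking $\xi$ to be the restriction of $v$ to $S'$ gives $\hat q\ge q-2K\|\zeta_D\|^2/n$. So $|\hat q-q|\le CV/n$. Also $\hat q\le4K^2$, because $\|x_{S'}\|^2\le\|G'_{S'S'}\|_{\rm op}\le2Kn$.

By the Sherman–Morrison formula, $H_0=\kappa(\hat q)$. Hence $r/(1-H_0)=r(1+\hat q)$, whereas $\tilde r=r(1+q)+x^\top\Delta$. Part 3 follows from (6) and the two bounds on $\hat q$. ∎

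For use in Theorem 3, we now allow general *weights* $z_i$. We require that the pairs $(x_i,z_i)$ be i.i.d. and independent of the noise, and that $z_i$ have sub-Gaussian norm at most $C$. We set $a=E[z_ix_i]$. The choice $z_i=x_i^\top\Sigma^{-1}a$ is a special case.

Let $z_0$ be the weight of the added observation, and let $\mathcal A=\{|\tilde r|\le c_1\sqrt n\}$.

**Lemma 8.** For a small constant $c_1>0$:

1. $E[\chi(1+z_0^2)(1+\tilde r^2)V1_{\mathcal A}]\le Cs\lambda$ and $E[\chi1_{\mathcal A^c}]\le C/n^2$.
2. $E(\chi'-\chi)^2\le C/(nL)$.
3. $E\|\chi'h'-\chi h\|_\Sigma^2\le Cs/n^2$.

*Proof.* Write $E_0,P_0$ for integration over the added observation, given a regular smaller sample. Each $\zeta_j$ is a linear form in $x$. Its coefficient vector is $nQe_j$ for $j\in S$, and $e_j-QGe_j$ for $j\notin S$. These vectors, and also $h$, are $m$-sparse with norm at most $C$. So $Y_j$ and $x^\top h$ have sub-Gaussian norm at most $C$. In particular $E_0\tilde r^4\le C$, which gives $P_0(\mathcal A^c)\le C/n^2$.

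*Part 1.* The $j$th indicator in $V$ is at most $C(1+\tilde r^2)Y_j^2/(1+d_j)^2$. If $d_j\ge\gamma\tau$, then on $\mathcal A$ this indicator also forces $Y_j\ge\gamma\sqrt L/(2c_1)$. For $c_1$ small, that event has probability at most $Ce^{-2L}$.

Use $1+\tilde r^2\le2(1+\varepsilon_0^2)(1+(x^\top h)^2)$, integrate out the independent variable $\varepsilon_0$, and apply Hölder's inequality. With $\Psi=\sum_{j:d_j<\gamma\tau}(1+d_j)^{-2}$, this gives
$$E_0[(1+z_0^2)(1+\tilde r^2)V1_{\mathcal A}]\le C\Psi+Cpe^{-L}/\tau^2\le C(\Psi+s\lambda).\tag7$$
By Lemma 6,
$$E[\chi\Psi]=\int_0^\infty\frac{2}{(1+t)^{3}}\,E\big[\chi\,\#\{j:d_j<\min(t,\gamma\tau)\}\big]\,dt\le Cs\lambda .$$

*Part 2.* We have $|Z'-Z|\le J:=|\varepsilon_0|\,\|x\|_{(m)}/(\tau\sqrt s)$. The variable $J$ is independent of $Z$, and (3) gives $EJ^4\le C/n^2$. On $\mathcal E\cap\mathcal E'$ we have $|\chi'-\chi|\le J$, and $\chi'=\chi$ if in addition $Z,J\le1/2$. Thus
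$$E(\chi'-\chi)^2\le EJ^2\,P(Z>1/2)+4EJ^4+Ce^{-cn}\le C/(nL).$$

*Part 3.* The vector $\chi'h'-\chi h$ is $m$-sparse, so by (A2) it suffices to bound its Euclidean norm. That norm is at most
$$C\delta|\chi'-\chi|+\min(\chi,\chi')\|u\|.$$
By part 2, the first term has second moment at most $C\delta^2/(nL)=Cs/n^2$. When both samples are regular, Lemma 7 gives
$$n^2\|u\|^2\le C\tilde r^2\Big(\sum_{j\in S}\zeta_j^2+V1_{\mathcal A}\Big)+C\tilde r^4\|x\|_{(m)}^2/n .$$
By (3), (7), $\Psi\le m$ and $L\le n$, the right side has $E_0$-expectation at most $Cs$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Unmarked symbols now refer to the full data. Superscripts $i$ and $il$ indicate deleted observations. Let $\tilde r_i=\varepsilon_i-x_i^\top h^i$, $V_i$, $J_i$ and $\mathcal A_i$ be the objects of Section 4 when observation $i$ is added back.

Let $\Omega$ be the event that $\chi=1$ and that, for every $i$, $\chi^i=1$ and $\mathcal A_i$ holds. Then $P(\Omega)\to1$. This follows from (3), Lemma 4, the bound $P(\max_iJ_i>1/2)\le C/n$, and Lemma 8(1). All pathwise identities below are on $\Omega$.

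Put $N=1+s\lambda$, so that $N/\sqrt n\le2\rho$. By Lemma 8(1),
$$\frac1n\sum_i(1+z_i^2)(1+\tilde r_i^2)(1+V_i)=O_P(N).\tag8$$

We use the following variance bound twice. Let $E_i$ denote integration over observation $i$. Suppose $E_iF_i=E_iF_i^l=0$, and $F_i^l$ does not depend on observation $l$. For $i\ne l$, expanding shows that $E[F_iF_l]=E[(F_i-F_i^l)(F_l-F_l^i)]$. Hence
$$E\Big(\sum_iF_i\Big)^2\le\sum_iEF_i^2+\sum_{i\ne l}E(F_i-F_i^l)^2.\tag9$$

### The leave-one-out expansion

Define $\mu=E[\chi h]$. Lemma 5 gives $\|\mu\|_\Sigma\le C\delta$. The Efron–Stein inequality and Lemma 8(3) give
$$E\|\chi h-\mu\|_\Sigma^2\le\sum_iE\|\chi h-\chi^ih^i\|_\Sigma^2\le Cs/n .$$
This proves the claims about $\mu$. By Lemma 8(3) again, the same bound holds for $\chi^ih^i-\mu$.

For any fixed $\xi$, we have $|a^\top\xi|\le C\|\xi\|_\Sigma$ and $E((a-z_ix_i)^\top\xi)^2\le C\|\xi\|_\Sigma^2$. Apply (9) with
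$$F_i=(a-z_ix_i)^\top(\chi^ih^i-\mu),\qquad F_i^l=(a-z_ix_i)^\top(\chi^{il}h^{il}-\mu).$$
Lemma 8(3) gives $E(\sum_iF_i)^2\le Cs$. On $\Omega$,
$$a^\top h+\frac1n\sum_iz_i\tilde r_i=\frac1n\sum_i\phi_i+\frac1n\sum_iF_i+\frac1n\sum_ia^\top(\chi h-\chi^ih^i).$$
Each of the last two terms is $O_P(\sqrt s/n)$. Thus, for all weights,
$$a^\top h+\frac1n\sum_iz_i\tilde r_i=\frac1n\sum_i\phi_i+O_P(\rho/\sqrt n)=O_P(n^{-1/2}).\tag{10}$$

### Part (b)

By Lemma 7(3) and (8),
$$\frac1{\sqrt n}\sum_i|z_i|\,|\check r_i-\tilde r_i|\le\frac C{n^{3/2}}\sum_i|z_i\tilde r_i|V_i=O_P(N/\sqrt n)=O_P(\rho).$$
Together with (10), this proves (b).

### Part (a)

For a regular sample define
$$\bar q=\operatorname{tr}(\Sigma Q),\qquad k(x)=\kappa(x^\top Qx)-\kappa(\bar q).$$
The $L^4$ norms below are taken over an independent row $x$.

The matrix $\Sigma^{1/2}Q\Sigma^{1/2}$ is positive semidefinite, with rank at most $m$ and norm at most $C/n$. It is therefore a nonnegative combination of projections of rank at most $s$, with total weight at most $C/n$. Hence
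$$\|k\|_{L^4}\le C\Theta/n.\tag{11}$$

Adding or removing one index changes a padded inverse by a rank-one matrix. Adding one observation changes it by rank at most one. So, for two samples as in Lemma 7, $Q'-Q$ has rank at most $|S\triangle S'|+1$. The nuclear norm of $\Sigma^{1/2}(Q'-Q)\Sigma^{1/2}$ is then at most $C(1+V)/n$, and
$$|\bar q'-\bar q|+\|k'-k\|_{L^4}\le C(1+V)/n.\tag{12}$$

Lemma 7(3) and (12) give
$$H_{ii}=\kappa(\bar q)+k^i(x_i)+O\Big(\frac{1+V_i}n\Big),\qquad r_i=(1-H_{ii})\tilde r_i+O\Big(\frac{|\tilde r_i|V_i}n\Big).\tag{13}$$
Since $\sum_iH_{ii}=\hat s$, averaging and using (8) and (11) yields
$$\hat s/n-\kappa(\bar q)=O_P\big((\Theta+N)/n\big).$$
By (8) and (13),
$$\frac1n\sum_iz_i\Big[\Big(1-\frac{\hat s}n\Big)\tilde r_i-r_i\Big]=R_1-R_2+R_3+O_P(N/n),\tag{14}$$
where
$$R_1=\Big(\kappa(\bar q)-\frac{\hat s}n\Big)\frac1n\sum_iz_i\tilde r_i,\quad R_2=\frac1n\sum_iz_i(x_i^\top h^i)\chi^ik^i(x_i),\quad R_3=\frac1n\sum_iz_i\varepsilon_i\chi^ik^i(x_i).$$

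By (10), $n^{-1}\sum_iz_i\tilde r_i=O_P(\delta)$, so $R_1=O_P(\delta(\Theta+N)/n)$. By Hölder's inequality and (11), $E|R_2|\le C\delta\Theta/n$.

For $R_3$, apply (9) with $F_i=z_i\varepsilon_i\chi^ik^i(x_i)$ and $F_i^l=z_i\varepsilon_i\chi^{il}k^{il}(x_i)$. We have $EF_i^2\le C\Theta^2/n^2$. In the notation of Section 4, (11) and (12) give
$$n^2\|\chi'k'-\chi k\|_{L^4}^2\le C\Theta^2(\chi'-\chi)^2+C\chi\big[\Theta(1+V1_{\mathcal A})+\Theta^21_{\mathcal A^c}\big].$$
Lemma 8 and $\Theta\le Cn$ then imply $E(F_i-F_i^l)^2\le C\Theta N/n^2$. Since $\Theta\le Cs$,
$$nER_3^2\le C\Theta N/n\le C\big(\rho^2+\rho\,\delta\Theta/\sqrt n\big).$$

So $\sqrt n$ times the left side of (14) is $O_P(\rho+\delta\Theta/\sqrt n)$. Divide by $1-\hat s/n$, which tends to $1$, and use (10). This proves (a).

### Part (c)

We have $1\le\varsigma^2\le1+C\delta^2$ and $E\phi_1^4\le C$. So Lyapunov's central limit theorem applies to $\sum_i\phi_i$, and the empirical variance of the $\phi_i$ is $\varsigma^2+o_P(1)$. Next,
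$$z_i\check r_i-(\phi_i-a^\top\mu)=z_i(\check r_i-\tilde r_i)-z_ix_i^\top(\chi^ih^i-\mu).$$
Lemma 7(3) gives $(\check r_i-\tilde r_i)^2\le C\tilde r_i^2V_i/n$. By (8), the first term on the right has empirical mean square $O_P(N/n)$. The second has empirical mean square $O_P(\rho^2)$. Hence $\hat\varsigma-\varsigma=o_P(1)$, and (c) follows from (a) and (b). ∎

### Proof of Corollary 2

The left side of (1) equals
$$\frac{\hat s-\nu}{\sqrt n}a^\top h+\sqrt n\Big(1-\frac{\hat s}n\Big)(\hat\theta_{\rm df}-\theta)+\sqrt n\Big(\frac n{\|z\|^2}-1\Big)\frac{z^\top r}n .$$
We have $n/\|z\|^2-1=O_P(n^{-1/2})$ and $z^\top r/n=(1-\hat s/n)(\hat\theta_{\rm df}-\theta-a^\top h)=O_P(\delta)$. So the last term is $O_P(\delta)$. For the middle term, apply Theorem 1(a), together with $\hat s/n=O_P(\delta)$ and
$$n^{-1/2}\sum_i\phi_i=\sqrt n\,z^\top\varepsilon/\|z\|^2+O_P(\delta).\qquad∎$$

## 6. Proof of Theorem 3

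Take standard Gaussian noise, and let
$$a_*=s^{-1/2}(e_1+\dots+e_s),\qquad\Gamma=\alpha I+\tfrac14(aa_*^\top+a_*a^\top).$$
The hypothesis forces $s\to\infty$, so $a\perp a_*$ and $\|\Gamma\|_{\rm op}\le1/2$. Draw independent uniform signs $\xi_i$, and then draw $x_i\sim N(0,I+\xi_i\Gamma)$. Then $\Sigma=I$, and the assumptions hold with $K=3$.

Let $P$ be a projection of rank at most $s$. Given $\xi_1$, the variable $x_1^\top Px_1$ has mean $(1+\alpha\xi_1)\operatorname{rank}P+O(1)$ and $L^4$ fluctuation $O(\sqrt s)$. Since $\alpha s\gg\sqrt n\ge\sqrt s$, we have $\Theta\asymp\alpha s$.

Set $\beta_j=121$ for $j\le s$, and $\beta_j=0$ otherwise. On $\Omega$, Lemma 5 gives $\hat\beta_j>0$, and hence $g_j=\tau$, for all $j\le s$. Therefore
$$z^\top r=a^\top g=0,\qquad a_*^\top g/n=\delta,\qquad\bar q=\operatorname{tr}Q\asymp s/n.\tag{15}$$
It remains to bound $|a^\top h|$ from below.

Write $\kappa((1\pm\alpha)\bar q)=\kappa_0\pm\kappa_1$. Then $\kappa_0=O(s/n)$ and $\kappa_1\asymp\alpha s/n$. Given a regular sample without observation $i$, the variable
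$$U_i=x_i^\top Q^ix_i-(1+\alpha\xi_i)\bar q^{\,i}$$
has $L^2$ norm at most $C\sqrt s/n$. By Lemma 7(3) and (12),
$$H_{ii}=\kappa_0+\kappa_1\xi_i+O\big(|U_i|+(1+V_i)/n\big).$$

Fix a deterministic unit vector $v$. By (8) and the second relation in (13),
$$\frac{v^\top g}n=\frac{1-\kappa_0}n\sum_i(v^\top x_i)\tilde r_i-\frac{\kappa_1}n\sum_i\xi_i(v^\top x_i)\tilde r_i+O_P(n^{-1/2}).$$
Apply (10) to the weights $v^\top x_i$ and $\xi_iv^\top x_i$. Their covariances with $x_i$ are $v$ and $\Gamma v$. This gives
$$v^\top g/n=-(1-\kappa_0)\,v^\top h+\kappa_1\,v^\top\Gamma h+O_P(n^{-1/2}).$$

First take $v=a_*$. Since $\|h\|\le C\delta$ and $\sqrt n\,\delta\to\infty$, (15) gives $a_*^\top h=-\delta(1+o_P(1))$. Then take $v=a$. Since $\Gamma a=\alpha a+a_*/4$,
$$a^\top h=-\tfrac14\kappa_1\delta\,(1+o_P(1))+O_P(n^{-1/2}).$$
Finally, $\sqrt n\,\kappa_1\delta\asymp\delta\Theta/\sqrt n\to\infty$. As $z^\top r=0$, this proves the theorem. ∎

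## 7. Scope

Condition (A2) covers every $\Sigma$ with spectrum bounded above and below. It does not cover the growing sparse condition numbers that Assumption 3.1 of [1] also permits. The regime $s\asymp n$ is not treated.

We do not know whether (A5) is needed in Theorem 1. It is not used in (10). So the estimator $a^\top\hat\beta+n^{-1}\sum_iz_i\tilde r_i$, built from exact leave-one-out residuals, satisfies expansion (b) for any noise obeying (A4).
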